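# Binding Energy of Cooper Triples in Dense Three-Component Fermions: Exact High-Density Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional three-component fermions with a three-body contact attraction, a model of the hadron-quark crossover. We obtain the binding energy of a Cooper triple at high density in closed form, prefactor included. It grows as $E_{\rm B}^{\alpha}E_{\rm F}^{1-\alpha}$ up to a logarithm, where $E_{\rm B}$ is the vacuum trimer binding energy, $E_{\rm F}$ is the Fermi energy, and $\alpha=\pi/(3\sqrt3)$. The ladder approximation instead gives a constant. On a finite lattice, we prove that the binding energy is strictly positive for every particle number and coupling. We also obtain the equation of state and the sound velocity through second order, and show that a compressibility minimum occurs without triple formation.

*Introduction—* In one dimension (1D), a three-body contact attraction among three fermion colors is asymptotically free and binds a trimer [1]. The model therefore interpolates between "baryons" at low density and "quarks" at high density. It has been studied by few-body methods [2] and by quantum Monte Carlo (QMC) simulation [3].

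Tajima, Tsutsui, Doi, and Iida [4] proposed that the trimers evolve into Cooper triples [5] near the Fermi surface, in analogy with quarkyonic matter [6]. Their in-medium three-body $T$-matrix gives a binding energy that tends to about $0.04E_{\rm B}$ at large chemical potential $\mu$. It also gives a dissociation temperature $T^*\simeq0.384\mu+0.095E_{\rm B}$, which they related to the compressibility minimum of the QMC data.

Later work used a Brueckner $G$-matrix [7] and a phase-shift theory of tripling fluctuations [8]. Medium-induced binding of two impurities has also been studied [9]. For a *two-body* attraction, a phase with a color gap is well established [10], and its weak-coupling gap is known exactly [11]. For the three-body model, to our knowledge, there has been no controlled calculation of the triple binding energy at nonzero density of all three colors.

In this work, we perform this calculation at high density. We match the model to an integrable one at the order needed to fix the prefactor of a gap. The strategy follows that of Gor'kov and Melik-Barkhudarov [12] and of Larkin and Sak [13] for pairing.

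*Short summary—* Let $E(N_{\rm r},N_{\rm g},N_{\rm b})$ be the ground-state energy. We define the binding energy of a triple as the cost of adding three fermions separately minus the cost of adding them together:

$$
E_{\rm CT}=3E(N{+}1,N,N)-2E(N,N,N)-E(N{+}1,N{+}1,N{+}1).\tag{1}
$$

In vacuum, $E_{\rm CT}=E_{\rm B}$. Our main result is that, in the thermodynamic limit at $E_{\rm F}\gg E_{\rm B}$,

$$
\boxed{\;E_{\rm CT}=\frac{24\,E_{\rm F}}{\Gamma(2/3)\,(2\alpha L)^{1/3}}\left(\frac{E_{\rm B}}{E_*}\right)^{\alpha}\left[1+O(L^{-1})\right],\qquad \alpha=\frac{\pi}{3\sqrt3}\;}\tag{2}
$$

Here $L=\ln(E_*/E_{\rm B})$ and

$$
E_*=\frac83\exp\left(\frac{\sqrt3\pi}{4}+\frac{9C}{\pi}-2\right)E_{\rm F}\simeq25.76\,E_{\rm F},\tag{3}
$$

where $C={\rm Cl}_2(\pi/3)\simeq1.01494$ and ${\rm Cl}_2(\theta)=\sum_{j\ge1}j^{-2}\sin j\theta$ is the Clausen function. In decimals, $E_{\rm CT}\simeq2.33\,E_{\rm B}^{0.605}E_{\rm F}^{0.395}L^{-1/3}$. A dense medium thus binds a triple more strongly than the vacuum binds a trimer.

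Equation (2) is asymptotically exact in the sense of renormalized perturbation theory and the renormalization group (RG). Separately, we give a mathematical proof that $E_{\rm CT}>0$ on any finite chain.

*Formalism—* With $\hbar=k_{\rm B}=1$, the Hamiltonian is

$$
H=\sum_{\gamma={\rm r,g,b}}\sum_p\frac{p^2}{2m}c^\dagger_{p,\gamma}c_{p,\gamma}+g_3\int dx\,\hat\rho_{\rm r}\hat\rho_{\rm g}\hat\rho_{\rm b},\qquad g_3<0 .\tag{4}
$$

Each color has density $\rho=k_{\rm F}/\pi$. We write $n=3\rho$, $v_{\rm F}=k_{\rm F}/m$, and $E_{\rm F}=k_{\rm F}^2/(2m)$.

The only primitive ultraviolet divergence is the vacuum three-particle bubble. Cutting off its relative energy at $\Lambda^2/m$ gives $E_{\rm B}=(\Lambda^2/m)e^{2\sqrt3\pi/(mg_3)}$ [1,4]. Perturbation theory is finite and independent of the regulator when expressed through

$$
g(E)=\left[\frac1{g_3}+\frac{m}{2\sqrt3\pi}\ln\frac{\Lambda^2}{mE}\right]^{-1}=-\frac{2\sqrt3\pi}{m\ln(E/E_{\rm B})},\tag{5}
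$$

with $E\sim E_{\rm F}$. The small parameter is therefore $1/L$.

Substitute $\hat\rho_\gamma=\rho+\delta_\gamma$. Up to terms that depend only on the total particle number, the interaction becomes

$$
u\int dx\,(\delta_{\rm r}\delta_{\rm g}+\delta_{\rm g}\delta_{\rm b}+\delta_{\rm b}\delta_{\rm r})+g_3\int dx\,\delta_{\rm r}\delta_{\rm g}\delta_{\rm b},\qquad u=g_3\rho .\tag{6}
$$

The first term is the interaction of the SU(3) Gaudin-Yang (GY) model. Since $\langle\delta_\gamma\rangle=0$, there are no tadpole diagrams.

At an energy scale $D\ll E_{\rm F}$, the six-fermion term and the band curvature are irrelevant operators, and there is no umklapp scattering. The theory separates into a gapless density mode and a color sector, which is the SU(3) chiral Gross-Neveu model [10,11,14]. The color sector has a single coupling $\lambda=-g_1/(2\pi v)$, where $g_1$ is the backscattering amplitude and $v$ is the color velocity. Its flow and its mass gap are [11]

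$$
\frac{d\lambda}{d\ln(1/D)}=3\lambda^2-3\lambda^3+\cdots,\qquad M\propto D\,\lambda^{1/3}e^{-1/(3\lambda)}\,[1+O(\lambda)].\tag{7}
$$

The massive particles are a color triplet and an antitriplet, both with gap $M$ [15].

The sector $(N{+}1,N,N)$ contains no color singlet, so its ground state has one massive particle. Its energy exceeds $E(N,N,N)$ by $\mu+M$ in the thermodynamic limit. Adding a singlet triple costs $3\mu$. Hence

$$
E_{\rm CT}=3M.\tag{8}
$$

For the GY model with coupling $u<0$, Mariño and Reis [11] obtained from the Bethe ansatz the energy $2M$ needed to create a triplet and an antitriplet. In our notation (Supplemental Material S1), their result is

$$
M_{\rm GY}\simeq\frac{8E_{\rm F}}{\Gamma(2/3)}\left(\frac{3\lambda_0}{2}\right)^{1/3}e^{-1/(3\lambda_0)},\qquad\lambda_0=\frac{|u|}{2\pi v_{\rm F}}\to0 .\tag{9}
$$

By Eq. (7), an $O(\lambda^3)$ change of $\lambda$ multiplies $M$ by $1+O(\lambda)$. It therefore suffices to find a GY model with the same $g_1$ through second order and the same $v$ through first order. The last term of Eq. (6) has no first-order effect on the self-energy or on any two-body amplitude, so the condition on $v$ holds automatically.

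*Results and discussions—* We set $m=k_{\rm F}=1$ in the diagrams. The amplitude $g_1$ describes the zero-frequency process

$$({\rm r},k_{\rm F}),\ ({\rm g},-k_{\rm F})\ \to\ ({\rm r},-k_{\rm F}),\ ({\rm g},k_{\rm F}).$$

Let $u^2\epsilon_2$ be the second-order GY energy density of one pair of colors. By dimensional analysis, $\epsilon_2$ is homogeneous of degree one in the two densities. It is also symmetric in them.

A second-order diagram absent from the GY model has either two three-body vertices joined by four lines, or one vertex of each kind joined by three lines. There are four cases.

(a) Two three-body vertices, with both incoming legs on the same vertex. The intermediate state has three particles and one hole, or the reverse. The contribution is $-g_3^2J_s/(2\pi)^3$, where

$$
J_s=\int d^3k\,\frac{\bar f_{k_1}\bar f_{k_2}\bar f_{k_3}f_q-f_{k_1}f_{k_2}f_{k_3}\bar f_q}{\frac12(k_1^2+k_2^2+k_3^2-q^2)-1},\qquad q=k_1+k_2+k_3,\tag{10}
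$$

with $f_k=\theta(1-|k|)$ and $\bar f_k=1-f_k$.

(b) Two three-body vertices, with the incoming r leg and the outgoing g leg on the same vertex. This crossed diagram contains two particle-hole pairs of zero total momentum, as $\epsilon_2$ does. Its two time orderings give $-2g_3^2\epsilon_2>0$.

(c) Two three-body vertices, with both r legs on one and both g legs on the other. The remaining colors cannot be joined, so there is no such diagram.

(d) One vertex of each kind. The two-body vertex carries a single external leg. The three internal lines form the second-order self-energy of that leg through a b-colored bubble. At the Fermi point this integral equals $\partial\epsilon_2/\partial\rho_{\rm r}=\epsilon_2/(2\rho)$, by homogeneity and symmetry. The four choices of leg give $4g_3u\,\epsilon_2/(2\rho)=+2g_3^2\epsilon_2$.

All these integrals are infrared finite, so they can be evaluated directly at the Fermi points. Contributions (b) and (d) cancel. In Supplemental Material S2 we show that

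$$
J_s=\frac{4\pi}{\sqrt3}\ln\frac{\Lambda^2}{E_*},\tag{11}
$$

with $E_*$ given by Eq. (3). The equivalent GY coupling is thus

$$
u_{\rm eff}=g_3\rho-\frac{g_3^2J_s}{(2\pi)^3}+\cdots=\rho\,g(E_*)+O(L^{-3})=-\frac{2\sqrt3\,v_{\rm F}}{L}+O(L^{-3}).\tag{12}
$$

The cutoff has dropped out, as it must. Equation (12) gives $1/(3\lambda_0)=\alpha L+O(L^{-1})$. Inserting this into Eqs. (8) and (9) yields Eq. (2).

The induced coupling $g_3\rho$ was noted in Ref. [4] and discarded because $g_3\to0$ as $\Lambda\to\infty$. Diagram (a) converts it into a finite coupling, which sets the binding energy. The exponential of a logarithm then produces a power law, just as it produces the gap $\propto\sqrt{E_{\rm B}E_{\rm F}}$ of the two-dimensional Fermi gas [16].

The ladder pole of Ref. [4] is a different object. It lies just below the three-hole continuum at the bottom of the band, at a distance of about $3\mu$ from the Fermi level. At $T=0$ and $\mu\to\infty$, its distance from that continuum is exactly $e^{-10C/\pi}E_{\rm B}\simeq0.0395E_{\rm B}$ (Supplemental Material S3). This reproduces the reported $0.04E_{\rm B}$, but it is not the cost of breaking a triple at the Fermi surface.

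The gap $M$ also fixes the other scales of the Cooper triple phase.

- The size of a triple is $v_{\rm F}/M\propto k_{\rm F}^{2\alpha-1}L^{1/3}$, which grows slowly with density.
- Two added fermions of different colors form an antitriplet and cost $M$ rather than $2M$. They are bound by $E_{\rm CT}/3$, although no dimer exists in vacuum.
- Colored excitations freeze out at $T\sim M$. The ratio of this temperature to $\mu$ tends to zero, whereas $T^*/\mu$ stays finite in Ref. [4].

Away from high density we have an exact statement, proved in Supplemental Material S4.

**Theorem.** *Consider Eq. (4) on a chain of $N_s$ sites with nearest-neighbor hopping and any on-site $g_3<0$. Take open ends, or a ring that is periodic (antiperiodic) for a color with odd (even) particle number. Then $E_{\rm CT}>0$ for every $0\le N<N_s$.*

The medium therefore never unbinds the triple in a finite system. The theorem does not supply a bound uniform in the volume.

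We now turn to thermodynamics. The gap changes the energy density $e$ by an amount of order $M^2/v_{\rm F}$, which lies beyond all orders in $1/L$. The complete second-order calculation (Supplemental Material S5) gives

$$
e=\frac{nE_{\rm F}}{3}\left[1-\frac{4\sqrt3}{\pi L_0}+O(L_0^{-3})\right],\qquad L_0=\ln\frac{E_0}{E_{\rm B}},\tag{13}
$$

$$
\ln\frac{E_0}{E_{\rm F}}=\ln\frac83-\frac{20}{3}+\frac{23\sqrt3\pi}{12}+\frac{18C+9\sqrt3\ln3+24\sqrt3\,{\rm Li}_2(-2)}{2\pi}.\tag{14}
$$

Thus $E_0\simeq2.390E_{\rm F}$. The sound velocity follows from $mc_s^2=n\,\partial^2e/\partial n^2$:

$$
\frac{c_s^2}{v_{\rm F}^2}=1-\frac{4\sqrt3}{\pi L_0}+\frac{20\sqrt3}{3\pi L_0^2}+O(L_0^{-3}).\tag{15}
$$

The $G$-matrix result [7] has this form with $3E_{\rm F}$ in place of $E_0$. It is thus exact at order $L_0^{-1}$ but not at order $L_0^{-2}$.

Equation (15) approaches unity from below. In Ref. [7], the QMC compressibility $\kappa=n^{-2}\partial n/\partial\mu$ was converted through $c_s^2/v_{\rm F}^2=\kappa_0/\kappa$, which gave values above unity. However, the ideal-gas quantities $\kappa_0$ and $n_0$ of Ref. [3] are taken at the same $\mu$, not at the same density. At $T=0$ and $\mu>0$, the identity $\kappa=1/(mnc_s^2)$ and Eq. (13) give

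$$
\frac{\kappa_0}{\kappa}=\left(\frac{n}{n_0}\right)^3\frac{c_s^2}{v_{\rm F}^2}=1+\frac{2\sqrt3}{\pi L_0}+O(L_0^{-2}).\tag{16}
$$

Hence $\kappa<\kappa_0$ and $c_s<v_{\rm F}$ hold together.

Finally, consider the minimum of $\kappa/\kappa_0$. Take $T\gg E_{\rm B}$ at fixed $x=\mu/T$. The ideal density per color is $\rho_0=\sqrt{mT/2\pi}\,F(x)$, with $F=-{\rm Li}_{1/2}(-e^x)$. To first order, the pressure is $P=P_0-g(T)\rho_0^3$. Using $\kappa=\partial_\mu^2P/(\partial_\mu P)^2$, we find

$$
\frac{\kappa}{\kappa_0}=1+\frac{\sqrt3\,Y(x)}{\ln(T/E_{\rm B})}+O\!\left(\frac1{\ln^{2}(T/E_{\rm B})}\right),\qquad Y=\frac{F^2F''}{F'} .\tag{17}
$$

The Sommerfeld expansion $F=2\sqrt{x/\pi}\,[1-\pi^2/(24x^2)+\cdots]$ gives

$$Y=-\frac2\pi\left[1+\frac{5\pi^2}{12x^2}+\cdots\right],$$

so $Y$ approaches $-2/\pi$ from below. For $x\le0$, the bound $|F''|\le F'$ gives $|Y|\le F(0)^2<2/\pi$. Therefore $Y$ attains its minimum at a finite $x>0$.

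A compressibility minimum thus runs along a ray $T\propto\mu$ already at first order. On this ray $T/E_{\rm CT}\to\infty$, so triples are dissociated. A minimum with $T\propto\mu$ is therefore not by itself evidence of Cooper triples.

*Conclusion—* We have shown that Cooper triples survive at arbitrarily high density and have determined their binding energy there, Eq. (2). It increases with the exponent $1-\pi/(3\sqrt3)$, so the hierarchy of scales is $E_{\rm B}\ll E_{\rm CT}\ll E_{\rm F}$. We have also proved binding at all fillings of a finite chain and fixed the second-order equation of state.

We have not determined the thermodynamic-limit gap at $E_{\rm F}\sim E_{\rm B}$, nor whether the sound velocity has a peak there. Equation (1) involves only ground-state energies of a model without a sign problem, so Eq. (2) can be tested directly by QMC or density-matrix RG calculations.

---

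# Supplementary Material

## S1. Gap of the Gaudin-Yang model

Reference [11] treats $H=-\sum_i\partial_i^2-2c\sum_{i<j}\delta(x_i-x_j)$. In these units $E_{\rm F}=k_{\rm F}^2$ and $c=2\pi\lambda_0k_{\rm F}$. For three components, its weak-coupling results for the gap $\Delta=2M_{\rm GY}$ and the Bethe-ansatz boundary $B$ are

$$
\frac{\Delta}{c^2}\simeq\frac{4B}{\pi^2}\sin\frac\pi3\;3^{4/3}\,\Gamma(\tfrac13)\,e^{-2/3}e^{-2\pi B/3},
$$

$$
B=\frac1{2\pi\lambda_0}+\frac{3\ln3}{2\pi}-\frac1\pi\left(\ln\frac2{\lambda_0}+1\right)+O(\lambda_0).
$$

Substituting $B$ and using $\Gamma(\frac13)\Gamma(\frac23)\sin\frac\pi3=\pi$ gives Eq. (9).

## S2. Evaluation of $J_s$

Let $\mathcal E$ be the denominator in Eq. (10). We replace $1/\mathcal E$ by ${\rm Re}\,(\mathcal E+i0)^{-1}$, which does not change the integral. We then expand in powers of $f$, as in the medium-insertion method [17]. By symmetry, the numerator becomes

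$$f_q-3f_qf_{k_1}+3f_qf_{k_1}f_{k_2}-f_{k_1}f_{k_2}f_{k_3}.$$

Call the four contributions $I_0,\dots,I_3$.

*First term.* In terms of the relative energy $\varepsilon$ of the three particles, $\mathcal E=\varepsilon-1-q^2/3$ and $d^3k\to(2\pi/\sqrt3)\,dq\,d\varepsilon$. Thus

$$
I_0=\frac{2\pi}{\sqrt3}\int_{-1}^1dq\,\ln\frac{\Lambda^2}{1+q^2/3}=\frac{4\pi}{\sqrt3}\left(\ln\frac{3\Lambda^2}{4}+2\right)-\frac{4\pi^2}{3}.\tag{S1}
$$

*Second term.* With $p=(k_2-k_3)/2$, we have $\mathcal E=p^2-a^2$, where $a^2=1-k_1^2+(k_1+q)^2/4$. The principal-value integral over $p$ vanishes. The regulated integral is bounded by the integrable function $\pi/\sqrt{1-k_1^2}$, so no boundary term arises. Hence $I_1=0$.

*Fourth term.* Here $-\mathcal E=1+k_1k_2+k_2k_3+k_3k_1$. Put $l(k)=\ln\frac{1+k}{1-k}$. Integrating over $k_3$ gives

$$
I_3=\int_{-1}^1\!\!\int_{-1}^1dk_1dk_2\,\frac{l(k_1)+l(k_2)}{k_1+k_2}=2\int_{-1}^1l(k)^2\,dk=\frac{4\pi^2}{3}.\tag{S2}
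$$

*Third term.* With $s=k_1+k_2$ and $z=k_1-k_2$, we have $\mathcal E=(3s^2+z^2-4)/4-sq$. Integrating over $q$ and then over $z$ gives

$$
I_2=6\int_0^2\frac{ds}{s}\int_0^{2-s}\!dz\,\ln\left|\frac{z^2+a_+}{z^2+a_-}\right|
=6\int_0^2\frac{ds}{s}\left[(2-s)\ln\frac{s}{2-s}+R_+-R_-\right].\tag{S3}
$$

Here $a_\pm=3s^2\pm4s-4$ and $R_\pm=R(a_\pm)$, with

$$
R(a)=\begin{cases}2\sqrt a\,\arctan\dfrac{2-s}{\sqrt a},&a>0,\\[3mm]
\sqrt{|a|}\,\ln\left|\dfrac{\sqrt{|a|}+2-s}{\sqrt{|a|}-2+s}\right|,&a<0.\end{cases}
$$

For the ranges with $a<0$, define

$$
\sigma=\frac{2+4\cos\theta}{3},\qquad b=\frac{4\sin\theta}{\sqrt3},\qquad y=\ln\left|\frac{\sin(\pi/3+\theta/2)}{\sin(\pi/3-\theta/2)}\right|.
$$

Then $R_-=by$ with $s=\sigma$ and $0<\theta<2\pi/3$. For $s<2/3$, $R_+=2by$ with $s=-\sigma$ and $2\pi/3<\theta<\pi$. From $b^2=4+4\sigma-3\sigma^2$ and $dy=-2\,d\sigma/(\sigma b)$,

$$
by\,\frac{d\sigma}{\sigma}=d\left(by+2\ln|\sigma|-y^2\right)-\frac{2}{\sqrt3}\,y\,d\theta.\tag{S4}
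$$

Near $\sigma=0$, $y=\ln(2/|\sigma|)+O(\sigma)$.

For $s>2/3$, set $s=2(1+t^2)/(3-t^2)$ and $\psi=\pi-4\arctan t$, with $0<t<1$. Then $R_+=\sqrt{a_+}\,\psi$ and

$$
R_+\frac{ds}{s}=d\left(\sqrt{a_+}\,\psi+4\ln s+\frac{\psi^2}{2}\right)+\frac{4\psi\,dt}{3-t^2}.\tag{S5}
$$

With $t=\tan(\theta/2)$, integration by parts turns the last term into $(4/\sqrt3)\int_0^{\pi/2}y\,d\theta$.

A primitive of $y$ is ${\rm Cl}_2(\theta-\frac{2\pi}3)-{\rm Cl}_2(\theta+\frac{2\pi}3)$. By the duplication formula ${\rm Cl}_2(2\theta)=2{\rm Cl}_2(\theta)-2{\rm Cl}_2(\pi-\theta)$, its values at $\theta=0,\frac\pi2,\frac{2\pi}3,\pi$ are $-\frac{4C}3,-\frac C2,\frac{2C}3,2C$.

Introduce a lower limit $s_0\to0$ and write $\ell=\ln(2/s_0)$. The pieces of Eq. (S3) are

$$
\begin{aligned}
\int_{s_0}^2\frac{ds}{s}(2-s)\ln\frac{s}{2-s}&=\frac{\pi^2}{3}-\ell^2,&
-\int_{s_0}^2\frac{ds}{s}R_-&=-\ell^2-\frac{4C}{\sqrt3},\\
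\int_{s_0}^{2/3}\frac{ds}{s}R_+&=2\ell^2-4\ln3-\frac{16C}{3\sqrt3},&
\int_{2/3}^2\frac{ds}{s}R_+&=4\ln3-\frac{\pi^2}{2}+\frac{10C}{3\sqrt3}.
\end{aligned}
$$

Their sum is $-\pi^2/6-2\sqrt3C$, so $I_2=-\pi^2-12\sqrt3C$. Altogether,

$$
J_s=\frac{4\pi}{\sqrt3}\left(\ln\frac{3\Lambda^2}{4}+2\right)-\pi^2-12\sqrt3\,C.\tag{S6}
$$

Since $E_{\rm F}=1/2$ in these units, this is Eq. (11) with Eq. (3).

## S3. High-density limit of the ladder pole

At $T=0$ and zero total momentum, the statistical factor of Ref. [4] equals one when all three momenta lie on the same side of the Fermi surface. It vanishes otherwise.

Up to permutations and an overall sign, the momenta are

$$\sqrt{4m\varepsilon/3}\,\left(\sin\phi,\ \sin(\tfrac\pi3-\phi),\ -\sin(\tfrac\pi3+\phi)\right),\qquad0<\phi<\frac\pi6,$$

and the measure is uniform in $\varepsilon$ and $\phi$. The blocked interval runs from $\varepsilon_-=3\mu/[2\sin^2(\frac\pi3+\phi)]$ to $\varepsilon_+=3\mu/(2\sin^2\phi)$.

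After subtracting the vacuum equation, the pole at $\Omega=-3\mu-E_{\rm B}^{\rm M}$ satisfies

$$
\ln\frac{E_{\rm B}}{E_{\rm B}^{\rm M}}=\frac6\pi\int_0^{\pi/6}\!d\phi\,\ln\frac{\varepsilon_++E_{\rm B}^{\rm M}}{\varepsilon_-+E_{\rm B}^{\rm M}}
\ \xrightarrow{\ \mu\to\infty\ }\ \frac6\pi\left[{\rm Cl}_2(\tfrac{2\pi}3)+{\rm Cl}_2(\tfrac\pi3)\right]=\frac{10C}{\pi}.\tag{S7}
$$

## S4. Proof that $E_{\rm CT}>0$

Hölder inequalities for fermionic energies were derived in Ref. [18] from even powers of a determinant. Here positivity for three colors comes from the 1D worldlines [3]. An added tilt makes the inequality strict.

Let $h$ be the hopping Hamiltonian of one color. With the stated boundary conditions, $h$ has nonpositive off-diagonal elements in the occupation basis and is irreducible at fixed $N$. Hence $e^{-\tau h}$ has strictly positive entries for $\tau>0$.

The Dyson expansion over a unit time interval reads

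$$
e^{-H}=\int d\nu(\omega)\,A_{N_{\rm r}}(\omega)\otimes A_{N_{\rm g}}(\omega)\otimes A_{N_{\rm b}}(\omega),
$$

$$
A_N(\omega)=e^{-(1-\tau_k)h}\,\hat n_{x_k}\cdots e^{-(\tau_2-\tau_1)h}\,\hat n_{x_1}e^{-\tau_1h}.\tag{S8}
$$

Here $\hat n_x$ is the site occupation, and $\omega$ consists of $k\ge0$ sites and $k$ ordered times. The measure $d\nu=|g_3|^kd^k\tau$ includes the sums over $k$ and the sites. Every $A_N(\omega)$ has nonnegative entries.

For a bounded real function $\varphi$, define

$$T_N(s)=\int d\nu\,e^{s\varphi(\omega)}A_N(\omega)^{\otimes3}.$$

This matrix has strictly positive entries because of the $k=0$ term. By the Perron-Frobenius theorem, its largest eigenvalue $e^{\Phi_N(s)}$ is simple and analytic in $s$. Let $\Psi_N$ be the positive normalized ground state of the sector $(N,N,N)$. First-order perturbation theory gives

$$
\Phi_N(0)=-E(N,N,N),\qquad\Phi_N'(0)=\int d\nu\,\varphi\,p_N,\tag{S9}
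$$

where $p_N(\omega)=e^{E(N,N,N)}\langle\Psi_N|A_N(\omega)^{\otimes3}|\Psi_N\rangle$.

For $j$ consecutive intervals, put $w_N={\rm Tr}\prod_{i=1}^jA_N(\omega_i)\ge0$ and $S=\sum_i\varphi(\omega_i)$. In the sector $(N{+}1,N,N)$, Hölder's inequality gives

$$
\begin{aligned}
{\rm Tr}\,e^{-jH}&=\int\prod_id\nu(\omega_i)\left(e^{2sS}w_{N+1}^3\right)^{1/3}\left(e^{-sS}w_N^3\right)^{2/3}\\
&\le\left[{\rm Tr}\,T_{N+1}(2s)^j\right]^{1/3}\left[{\rm Tr}\,T_N(-s)^j\right]^{2/3}.
\end{aligned}
$$

Taking $j\to\infty$, we obtain

$$-3E(N{+}1,N,N)\le\Phi_{N+1}(2s)+2\Phi_N(-s).$$

Choose $\varphi={\rm sgn}(p_N-p_{N+1})$. By Eqs. (1) and (S9),

$$
E_{\rm CT}\ge2s\int d\nu\,|p_N-p_{N+1}|+O(s^2).\tag{S10}
$$

It remains to show that the integral is nonzero. Take $k=N+1$ distinct sites and let all times tend to $1/2$. Then $A_N\to0$, because $N$ particles cannot occupy $N+1$ sites. In contrast, $A_{N+1}$ tends to a matrix with strictly positive entries. By continuity, $p_{N+1}>p_N$ on a set of positive measure. A sufficiently small $s>0$ in Eq. (S10) proves the theorem. ∎

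## S5. Second-order equation of state

We again set $m=k_{\rm F}=1$. From Eq. (6),

$$
e=\frac{nE_{\rm F}}3+g_3\rho^3+3g_3^2\rho^2\epsilon_2-g_3^2W+\cdots.\tag{S11}
$$

Here $W$ is the inverse excitation energy integrated over three-particle, three-hole states of zero total momentum, with measure $d^5k/(2\pi)^5$. Define also

$$
J_u(Q)=2\int dq_1dq_2dk_1\,\frac{f_{q_1}f_{q_2}\bar f_{k_1}\bar f_{k_2}}{\frac12(k_1^2+k_2^2-q_1^2-q_2^2)},\qquad k_2=q_1+q_2+Q-k_1,\tag{S12}
$$

so that $\epsilon_2=-J_u(0)/[2(2\pi)^3]$.

*Reduction of $W$.* Place the Fermi points at $k_R$ and $k_L$. By Galilean invariance, $W$ depends only on $k_R-k_L=2\pi\rho$. Hence $W''(\rho)=-(2\pi)^2\partial_{k_R}\partial_{k_L}W$.

The two derivatives pin two of the six lines at opposite Fermi points. There are six ordered particle-particle choices and six hole-hole choices, which together give $6J_s$. Each of the eighteen particle-hole choices gives $-J_u(2)/2$. Thus

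$$
W''(\rho)=\frac{6J_s-9J_u(2)}{(2\pi)^3}.\tag{S13}
$$

Dimensional analysis and the vacuum divergence require $W=\rho^3\ln(\Lambda^2/E_W)/(2\sqrt3\pi)$, with $E_W\propto\rho^2$. Differentiating twice and using Eq. (11), we find

$$
\ln\frac{E_W}{E_*}=\frac{3\sqrt3}{8\pi}J_u(2)-\frac53.\tag{S14}
$$

*The integral $J_u(0)$.* A particle-hole pair of momentum $p$ has energy $|p|K$, where $K$ ranges from $\big|1-|p|/2\big|$ to $1+|p|/2$. Integrating over the values of $K$ of both pairs gives

$$
J_u(0)=8\int_0^1dx\left(\frac1x+\frac1{x^2}\right)\sum_{j\ge1}\frac{x^{2j}}{j(2j-1)}=\frac{4\pi^2}{3}.\tag{S15}
$$

This yields the known GY value $\epsilon_2=-\rho/12$.

*The integral $J_u(2)$.* Expand in powers of $f$ as in S2. The term with four factors of $f$ is odd under $k_i\leftrightarrow-q_i$ and vanishes. Therefore $J_u(2)=2U_0-4U_1$, where $U_0$ and $U_1$ have numerators $f_{q_1}f_{q_2}$ and $f_{q_1}f_{q_2}f_{k_1}$.

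For $U_0$, put $s=q_1+q_2$, $z=q_1-q_2$, and $p=(k_1-k_2)/2$. The denominator is $p^2+1+s-z^2/4$. Integrating over $p$ and $s$ gives

$$
U_0=2\pi\int_0^2dz\,\sqrt{3-z-z^2/4}=\frac{8\pi^2}{3}-2\sqrt3\pi.\tag{S16}
$$

For $U_1$, put $k_1=1-2t$ and $x_i=q_i+1+2t$. The denominator is $x_1x_2-4t$. Integrating over $x_1$ and $x_2$ gives $U_1=2\int_0^1G\,dt$, where

$$
G={\rm Re}\left[2\,{\rm Li}_2(1+t)-{\rm Li}_2\!\left(\frac{(1+t)^2}{t}\right)-{\rm Li}_2(t)\right].
$$

This function satisfies $G(1)=-2\,{\rm Li}_2(-2)-\pi^2/6$ and $G=\frac12\ln^2t+o(1)$ as $t\to0$. Its derivative obeys

$$
(1+t)G'=\left(1-\frac1t\right)\ln\frac{1+t+t^2}{t}-2\ln t+\left(1+\frac1t\right)\ln(1-t).
$$

Integration by parts then gives

$$\int_0^1G\,dt=2G(1)+\frac{5\pi^2}{18}-\frac32\ln3-\frac{\pi}{2\sqrt3}.$$

Combining this with Eq. (S16),

$$
J_u(2)=\frac{52\pi^2}{9}-\frac{8\pi}{\sqrt3}+12\ln3+32\,{\rm Li}_2(-2)\simeq9.721.\tag{S17}
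$$

*Result.* The interaction energy in Eq. (S11) is

$$
\rho^3\left\{g_3-g_3^2\left[\frac{\ln(\Lambda^2/E_W)}{2\sqrt3\pi}+\frac14\right]+\cdots\right\}=\rho^3\left[g(E_0)+O(L_0^{-3})\right],
$$

with $E_0=E_W\,e^{-\sqrt3\pi/2}$. Together with Eqs. (3), (S14), and (S17), this gives Eqs. (13) and (14).
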